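\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
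\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title{The Schr\"oder-Bernstein property\\in finite and infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goodrick and Laskowski determined which countable weakly minimal theories have the Schr\"oder-Bernstein (SB) property. We do the same for all countable theories whose types have finite $U$-rank. Such a theory has the SB property if and only if it is nonmultidimensional, has NOTOP, and satisfies a recurrence condition on countable models. Otherwise it has $2^{2^{\aleph_0}}$ elementarily bi-embeddable, pairwise nonisomorphic models. In particular, the SB property is absolute in finite rank.

The hypothesis on rank cannot be removed. We construct a countable classifiable theory which has the SB property if and only if the continuum hypothesis fails, and another in which the largest family of bi-embeddable, nonisomorphic models has exactly two members.
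\end{abstract}

\section{Introduction}

Theories in this paper are complete, first-order, and possibly many-sorted.

\begin{definition}
Two models are \emph{siblings} if each embeds elementarily in the other. A theory has the \emph{Schr\"oder-Bernstein (SB) property} if siblings among its models are always isomorphic.
\end{definition}

Nurmagambetov \cite{nur} proved that among $\omega$-stable theories the SB property is equivalent to nonmultidimensionality. Goodrick \cite{thesis,when} found necessary conditions in general:

\begin{thm}\label{goodrick}
Every countable theory with the SB property is superstable and nonmultidimensional, and has NOTOP. A theory with OTOP has arbitrarily large families of pairwise nonisomorphic siblings.
\end{thm}

These conditions are not sufficient, as $\Th(\Z,+)$ shows. Goodrick and Laskowski \cite{GL1} identified what is missing in rank one:

\begin{thm}\label{GL}
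For a countable weakly minimal theory, the SB property is equivalent to the absence of infinite families of pairwise nonisomorphic siblings. It is also equivalent to this condition: for each minimal $q\in S(\acl^{eq}(\emptyset))$ and each automorphism $f$ of the monster model $\C$, there is $n$ with $f^n(q)\not\perp^a q\otimes\dots\otimes f^{n-1}(q)$.
\end{thm}

In \cite{GL2} the same authors treated the $a$-saturated models of a superstable theory, and the SB property after naming enough constants. They left the general problem open. Goodrick had made several conjectures about it, including the following \cite[Conjectures 2.1, 2.3(2) and 2.4]{when}.

\begin{enumerate}
\item[(A)] $T$ has the SB property if and only if it is classifiable and has no \emph{wandering type}, that is, no nonalgebraic $p\in S(M)$ whose images under the powers of some $f\in\Aut(M)$ are pairwise almost orthogonal.
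\item[(B)] The SB property survives the naming of constants.
\item[(C)] A theory without the SB property has an infinite family of pairwise nonisomorphic siblings.
\end{enumerate}

Say that $T$ has \emph{finite rank} if it is superstable and every type in finitely many variables has finite $U$-rank. No bound on these ranks is assumed. Our first theorem solves the problem for countable theories of finite rank. The rank-one types of Theorem~\ref{GL} are replaced by types of countable models.

\begin{thm}\label{main}
For a countable theory $T$ of finite rank, the following are equivalent.
\begin{enumerate}
\item $T$ has the SB property.
\item $T$ is nonmultidimensional, has NOTOP, and satisfies the following. Let $M\prec N$ be countable models, let $p=\tp(N/M)$, and let $f\in\Aut(\C)$ map $M$ into itself. Then every elementary extension of $M$ which realizes $\bigl(f(p)\otimes f^2(p)\otimes\cdots\bigr)|M$ also realizes $p$.
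\item Every family of pairwise nonisomorphic siblings is finite.
\item Every such family has fewer than $2^{2^{\aleph_0}}$ members.
\end{enumerate}
\end{thm}

The cardinal in condition 4 is optimal, since $\Th(\Z,+)$ has at most $2^{2^{\aleph_0}}$ models of each size.

\begin{cor}
For countable theories of finite rank, the SB property is absolute between transitive models of ZFC containing all ordinals, and it survives the naming of countably many constants.
\end{cor}

\begin{proof}
Finite rank and nonmultidimensionality can be tested on countable models. Given these, NOTOP says that there is an atomic model over each independent pair of countable extensions of a countable model \cite{hart,shelah}. The last clause of condition 2 need only be tested on countable extensions of $M$, and it depends only on $f\res M$. All these statements are therefore $\Pi^1_2$ in $T$, and Shoenfield's theorem applies. Condition 2 is also inherited by expansions by constants.
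\end{proof}

One would like to drop the hypothesis of finite rank. Our second theorem shows that this is impossible. Indeed no absolute condition characterizes the SB property for countable theories, even classifiable ones.

\begin{thm}\label{infinite}
There are recursively axiomatized countable theories $T_0,T_1,T_2$, all superstable, nonmultidimensional and NOTOP, such that:
\begin{enumerate}
\item $T_0$ has two nonisomorphic siblings, but no three pairwise nonisomorphic siblings.
\item $T_1$ has the SB property, and loses it when one algebraic element is named.
\item $T_2$ has the SB property if and only if $2^{\aleph_0}>\aleph_1$.
\end{enumerate}
\end{thm}

So (B), for countably many constants, and (C) hold for countable theories of finite rank and fail in general. Conjecture (A) fails already in rank two (Example~\ref{ranktwo}).

Section 2 develops direct sums of models. Section 3 treats the hardest case in the construction of siblings, that of a nontrivial locally modular type. As in \cite{GL1} we use Baire category, but we apply it at each level of the back-and-forth hierarchy, and we replace the Dushnik-Miller construction by counting. Section 4 proves Theorem~\ref{main}. Section 5, which can be read independently, proves Theorem~\ref{infinite}.

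\section{Preliminaries}

Our reference for stability theory is \cite{pillay}. We work in $\C^{eq}$ and write $\cc=2^{\aleph_0}$.

\textbf{Until the proof of Theorem~\ref{main} in Section 4, $T$ is countable, of finite rank, nonmultidimensional, and NOTOP.}

A \emph{class} is a nonorthogonality class of minimal types. Trivial classes count as locally modular. A \emph{point over $A$} is an element $u$ with $U(u/A)=1$, and an \emph{absolute point} is a point over $\emptyset$.

\begin{fact}[\cite{pillay}; for (d), \cite{bu1,bu2}]\label{geom}
Let $A$ be algebraically closed.
\begin{enumerate}
\item[(a)] Every nonalgebraic $\tp(c/A)$ is nonorthogonal to some class $\q$. For any such $\q$, there is $c'\in\acl(Ac)\setminus A$ with $\tp(c'/A)$ almost internal to $\q$.
\item[(b)] If $\q$ is locally modular, types almost internal to it are $1$-based. Hence $c'$ in (a) may be taken to be a point over $A$, and the points over $A$ of class $\q$ form a modular pregeometry. If $\q$ is nontrivial, each line in it contains three pairwise independent points.
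\item[(c)] If $\q$ is trivial, no two types over $A$ in $\q$ are almost orthogonal. If two points over $A$ of class $\q$ are interalgebraic over a set $B\supseteq A$ independent from each of them, then they are interalgebraic over $A$.
\item[(d)] A nontrivial minimal type has $R^\infty$-rank $1$. If it is not locally modular, it has Morley rank $1$.
\end{enumerate}
\end{fact}

\begin{fact}\label{prime}
\begin{enumerate}
\item[(a)] \textup{(\cite[Chapter XII]{shelah}, \cite{hart})} There is a constructible model over the union of any $M$-independent family of elementary extensions of a model $M$. It is prime, atomic, and unique up to isomorphism over that union.
\item[(b)] \textup{(\cite[Theorem 5.20]{BHHL})} If $\tp(b/M)$ is regular and not locally modular, then every model containing $Mb$ and dominated by $b$ over $M$ is constructible over $Mb$.
\end{enumerate}
\end{fact}

Decompositions of models are usually taken over a base $M\subseteq_{na}N$, following Shelah and Buechler \cite{SB}. We need them over an arbitrary model, and the next three lemmas provide this.

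\begin{lem}\label{points}
Let $M\prec N$ be models and $\q$ a class.
\begin{enumerate}
\item[(a)] If $\q$ is trivial, $A$ is algebraically closed, and $\tp(c/A)\not\perp\q$, then $\acl(Ac)\setminus A$ contains an absolute point of class $\q$.
\item[(b)] If the types in $\q$ have $R^\infty$-rank $1$, one of them contains a weakly minimal formula over $M$. It can be taken over $\acl(\emptyset)$ if $\q$ is locally modular, and strongly minimal otherwise.
\item[(c)] If $\tp(c/N)\not\perp\q$, then $\acl(Nc)\setminus N$ contains a point over $M$ of class $\q$. The point can be taken absolute if $\q$ is locally modular. It can also be taken in any weakly minimal formula $\theta$ over $M$ which belongs to a type in $\q$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\q\not\perp\emptyset$, Fact~\ref{geom}(b) shows that a locally modular class contains a type over $\acl(\emptyset)$. This gives the locally modular case of (b), and, with Fact~\ref{geom}(c), it gives (a).

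If $\q$ is not locally modular, take a strongly minimal $\theta(x,e)$ of class $\q$, and an independent conjugate $e^*$ of $e$ over $M$. By nonmultidimensionality there is a definable finite-to-finite correspondence between $\theta(\C,e)$ and $\theta(\C,e^*)$. Some formula in $\tp(e/Me^*)$ asserts the existence of such a correspondence, and it is satisfied by some $e'\in M$. A strongly minimal component of $\theta(x,e')$ completes the proof of (b).

For (c), by what we have shown it suffices to prove the last sentence. We may assume that $\tp(c/N)$ is almost internal to $\q$. Choose a model $N^*\succ N$ with $c\ind_N N^*$ and a realization $d\in\acl(N^*c)\setminus N^*$ of $\theta$. Let $\chi(y,c,e)$ isolate $\tp(d/N^*c)$. It has some finite number $\ell>0$ of solutions, all in $\theta$ and none in $N^*$. As $\tp(c/N^*)$ is definable over $N$, this property of $e$ is expressed in $N^*$ by a formula over $N$. Choose $e'\in N$ with the same property, and take a solution of $\chi(y,c,e')$.
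\end{proof}

Call a type \emph{tame} if every minimal type nonorthogonal to one of its extensions has $R^\infty$-rank $1$. Equivalently, it is analyzable in weakly minimal sets. Tameness is preserved under extension of the base and concatenation of tuples.

\begin{lem}\label{tame}
Suppose that $A$ contains a model $M$ and $\tp(c/A)$ is tame of $U$-rank $m$. Then $\tp(c/A)$ contains a formula $\psi(x,b)$, with $\psi(x,y)$ over $M$, such that $\tp(c'/Mb')$ is tame of rank at most $m$ whenever $\psi(c',b')$ holds.
\end{lem}

\begin{proof}
If $c_1\in\acl(Ac)$, then formulas for $\tp(c_1/A)$ and $\tp(c/Ac_1)$ give one for $\tp(c/A)$, by conjunction and existential quantification. So we may assume that $\stp(c/A)$ is almost internal to a weakly minimal formula $\theta$, which by Lemma~\ref{points}(b) may be taken over $M$. Then for some $e\ind_A c$, the tuple $c$ is algebraic over $Ae$ and $m$ elements of $\theta$.

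For each strong type over $A$ conjugate to that of $e$, choose $m+1$ independent realizations. Any realization of $\tp(c/A)$ is independent from one member of each such family. It is therefore algebraic over $A$, these fixed parameters, and $m$ elements of $\theta$. By compactness there are $\varphi(x,b)\in\tp(c/A)$ and a formula $\chi(x,\bar z,w)$, all of whose instances are algebraic in $x$, such that $\psi(c,b)$ holds, where $\psi(x,y)$ is
\[
\varphi(x,y)\wedge\exists w\,\forall x'\,\bigl(\varphi(x',y)\to\exists\bar z\in\theta^m\ \chi(x',\bar z,w)\bigr).
\]
If $\psi(c',b')$ holds, choosing the witness $w$ independent from $c'$ over $Mb'$ gives the conclusion.
\end{proof}

\begin{lem}\label{hull}
If $M\prec N$ and $A\subseteq N$, there is a model $M[A]\prec N$ which contains $MA$ and is dominated by $A$ over $M$.
\end{lem}

\begin{proof}
Assume $M\subseteq A$. It suffices to realize a given consistent formula $\varphi(x)$ over $A$ by some $c\in N$ such that $A$ dominates $Ac$ over $M$, and then iterate.

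Take any solution $c\in N$, and a maximal $A$-independent tuple $\bar d$ of trivial absolute points in $\acl(Ac)\setminus\acl(A)$. Analyze $c$ over $A\bar d$ by repeated use of Fact~\ref{geom}(a). By Lemma~\ref{points}(a) no trivial class occurs, so $\tp(c/A\bar d)$ is tame. Since $\tp(\bar d/A)$ is finitely satisfiable in $M$, Lemma~\ref{tame} yields a solution of $\varphi$ in $N$ which is tame over $A$.

Let $c$ be such a solution of least rank over $A$, and suppose $e\ind_M A$. If $c$ forked with $e$ over $A$, the same use of Lemma~\ref{tame} and finite satisfiability would give a tame solution of smaller rank. So $e\ind_M Ac$.
\end{proof}

We call $M[A]$ a \emph{hull} of $A$. It need not be unique. A hull of one point is a \emph{simple} extension of $M$, and its class is the class of that point. A \emph{basis} of $N$ over $M$ is a maximal independent set of points over $M$ in $N$. By Lemma~\ref{points}(c), no proper elementary submodel of $N$ contains $M$ and a basis. So $N$ is dominated over $M$ by any basis.

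The model in Fact~\ref{prime}(a) is the \emph{sum} $\bigoplus_iN_i$ of the family. We write $\oplus_M$ when the base needs mention. The sum of an arbitrary family is the sum of independent copies, and $N^{(\kappa)}$ is the sum of $\kappa$ copies of $N$. We write $N\le N'$ if $N$ embeds elementarily in $N'$ over the base.

\begin{lem}\label{recog}
Let $N_i\prec N$ be independent extensions of $M$ with bases $J_i$. Then $N$ is a sum of the $N_i$ if and only if $\bigcup J_i$ is a basis of $N$.
\end{lem}

\begin{proof}
If $\bigcup J_i$ is a basis, then a sum chosen inside $N$ is all of $N$. Conversely, a point independent from $\bigcup J_i$ is independent from $\bigcup N_i$ by domination. Its type over $\bigcup N_i$ is then finitely satisfiable in $M$, so it is not isolated.
\end{proof}

We use the following consequences freely.
\begin{itemize}
\item Sums are associative and commutative. Every extension of $M$ is a sum of simple extensions, and these are countable if $M$ is. If $M\prec N\prec N'$, then $N'=N\oplus R$ for some $R$.
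\item For $M\prec M'$ and $P\succ M$, let $P|M'$ be $M'\oplus_MP$, viewed as an extension of $M'$. By Lemma~\ref{points}(c), a basis of $P$ over $M$ is a basis of $P|M'$ over $M'$. So this operation is transitive and commutes with sums, and every extension of $M'$ has the form $P|M'$.
\item In a sum of countable models, every countable set lies in a \emph{countable subsum}, that is, a submodel which is a sum of countably many of the summands. This follows from Lemma~\ref{recog} by a L\"owenheim-Skolem argument.
\end{itemize}

The next lemma is the Eilenberg swindle.

\begin{lem}\label{swindle}
If $N\le N'\le N$ over a model $M$, then $N\cong_MN'$.
\end{lem}

\begin{proof}
Write $N'\cong N\oplus R$ and $N\cong N\oplus C$, where $C=R\oplus R'$. Iterating the second isomorphism gives infinitely many independent copies of $C$ in $N$. So $C^{(\omega)}$ is a summand of $N$, and it absorbs $R$.
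\end{proof}

\begin{lem}\label{swap}
Let $u,v\in\Omega$ be points over $N\prec\Omega$. Suppose that some elementary embedding of a hull $N[u]\prec\Omega$ into $\Omega$ fixes $N$ and takes $u$ to $v$. If $A\subseteq\Omega$ and $u,v\notin\acl(NA)$, then some member of $\Aut(\Omega/NA)$ takes $u$ to $v$.
\end{lem}

\begin{proof}
Let $N[v]$ be the image of $N[u]$, and let $K=N[A]\prec\Omega$, so that $u,v\notin K$. If $u\ind_Kv$, write $\Omega=K\oplus R\oplus N[u]\oplus N[v]$ and exchange the last two summands. Otherwise write $\Omega=K\oplus R\oplus N[u]$. Lemma~\ref{recog} then gives $\Omega=K\oplus R\oplus N[v]$. In both cases uniqueness of sums supplies the automorphism.
\end{proof}

\begin{lem}\label{simple}
\begin{enumerate}
\item[(a)] If $\q$ is not locally modular, any two simple extensions of $M$ of class $\q$ are isomorphic over $M$.
\item[(b)] If $N$ is a sum of simple extensions of trivial classes, then every simple extension of $M$ inside $N$ is one of the summands.
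\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{points}, both are hulls of realizations of the same strongly minimal type over $M$. Apply Fact~\ref{prime}(b).

(b) Let $P'=M[v]\prec N$. By triviality $v$ lies in a summand $P$. Put $A=P\cap P'$. If $A\ne P'$, take $c\in P'\setminus A$ with $\tp(c/A)$ almost internal to a class $\q$. Then $\tp(c/P)\not\perp\q$, so $N$ contains a point over $M$ of class $\q$, and $\q$ is trivial. Lemma~\ref{points}(a) now gives a point of $P'$ independent from $v$, which is impossible. So $P'\subseteq P$, and hence $P'=P$.
\end{proof}

Let $f$ be an elementary self-embedding of $M$, extended to an automorphism of $\C$. For $N\succ M$, put $f_*N=f(N)|M$, where $f(N)$ is viewed as an extension of $f(M)$. For $c\in N$, let $f_*c$ be the copy of $f(c)$ in $f_*N$. The operation $f_*$ commutes with sums, $f_*^nN=f^n(N)|M$, and $c\mapsto f_*c$ is an elementary embedding which extends $f\res M$. The last clause of condition 2 of Theorem~\ref{main} says that $P\le\bigoplus_{n\ge1}f_*^nP$ for all countable $P\succ M$. We shall work with a formally weaker property.

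\begin{definition}
A countable extension $P$ of $M$ is \emph{recurrent} for $f$ if $P\le\bigoplus_{n\ge1}(f_*^nP)^{(\omega)}$.
\end{definition}

\section{Locally modular extensions}

In this section we fix a countable model $M$, an elementary self-embedding $f$ of $M$, and a simple extension $P$ whose class $\q$ is nontrivial and locally modular. We assume:
\begin{enumerate}
\item For some $n\ge1$, the class of $f_*^nP$ is $\q$.
\item $T$ has no family of $2^\cc$ pairwise nonisomorphic siblings.
\end{enumerate}
Put
\[
L=\bigoplus_{n\ge1}(f_*^nP)^{(\omega)},\qquad L^+=P^{(\omega)}\oplus L .
\]
Then $L^{(\omega)}\cong L\cong f_*L^+$. We shall show that $L^+\cong_ML$, so that $P$ is recurrent.

For finite tuples in extensions of $M$, write $(N,c)\equiv_\alpha(N',c')$ if $\tp(c/M)=\tp(c'/M)$ and, for each $\beta<\alpha$, every finite tuple added on either side can be matched on the other so that $\equiv_\beta$ holds. Countable extensions which are $\equiv_\alpha$ for all countable $\alpha$ are isomorphic over $M$.

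\begin{definition}
Let $b_1,\dots,b_k$ be finite tuples, independent over $M$. A formula $\varphi(x,\bar b)$ over $M\bar b$ is \emph{robust} if it isolates a complete type over $MB_0\dots B_k$ whenever $B_0,\dots,B_k$ are independent over $M$ and $b_i\in B_i$ for $i\ge1$.
\end{definition}

This is a form of Harrington's $V$-isolation \cite{hart}. Robustness depends only on the types $\tp(b_i/M)$. It persists when the $b_i$ are lengthened or further independent tuples are added. It gives the following Feferman-Vaught lemma.

\begin{lem}\label{FV}
\begin{enumerate}
\item[(a)] Every finite tuple in $\bigoplus N_i$ satisfies a robust formula over tuples from finitely many summands.
\item[(b)] Suppose that $(N_i,b_i)\equiv_\beta(N_i',b_i')$ for all $i$, with almost all $b_i$ empty, and that $\varphi(x,\bar b)$ is robust. If $c\in\bigoplus N_i$ and $c'\in\bigoplus N_i'$ satisfy $\varphi(x,\bar b)$ and $\varphi(x,\bar b')$ respectively, then $(\bigoplus N_i,\bar bc)\equiv_\beta(\bigoplus N_i',\bar b'c')$.
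\item[(c)] If $(N,c)\equiv_\beta(N',c')$, then $(f_*N,f_*c)\equiv_\beta(f_*N',f_*c')$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a formula isolating the type of the tuple over $\bigcup N_i$, and count $M$ as an extra summand. Let $N_i^*\succ N_i$ be highly saturated and independent over $M$. By finite satisfiability, applied to one summand at a time, any formula over $\bigcup N_i$ satisfied in $\bigcup N_i^*$ is satisfied in $\bigcup N_i$. So our formula isolates a type over $\bigcup N_i^*$. Sets $B_i$ as in the definition can be moved into the $N_i^*$ by an automorphism fixing $M\bar b$.

(b) Use induction on $\beta$. The types over $M$ agree by stationarity. Given $e\in\bigoplus N_i$ and $\gamma<\beta$, choose a robust $\chi(x,y,\bar b^+)$ satisfied by $ce$, with $b_i^+\supseteq b_i$. Match each $b_i^+$ at level $\gamma$ by some $b_i'^+\supseteq b_i'$. Since $\varphi(x,\bar b)$ implies $\exists y\,\chi(x,y,\bar b^+)$, the same holds on the other side. Choose $e'$ with $\chi(c',e',\bar b'^+)$ and apply the induction hypothesis.

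(c) Run the proof of (b) over $f(M)$, matching each tuple from the summand $M$ with itself.
\end{proof}

A tuple $c\in N\oplus L$ satisfies a robust formula involving only finitely many simple summands of $L$, and the others absorb a copy of $L$. Hence
\begin{equation}\label{absorb}
(N\oplus L,c)\equiv_\beta(N\oplus L\oplus L,c)\quad\text{for all }\beta.
\end{equation}

\textbf{Until Theorem~\ref{locmod}, fix a countable ordinal $\alpha$ such that $L^+\equiv_\alpha L$.}

Let $\K$ be the class of countable $N\succ M$ with $N\oplus L\equiv_\alpha L$. The \emph{$\alpha$-type} of a finite tuple $c\in N\in\K$ is the $\equiv_\alpha$-class of $(N\oplus L,c)$. It is \emph{old} if it is realized in $L$. By \eqref{absorb}, the $\alpha$-types of tuples in $L$ and $L^+$ can be computed in these models themselves.

\begin{lem}\label{ops}
\begin{enumerate}
\item[(a)] $\K$ contains $L^+$ and is closed under countable sums, summands, and $f_*$. Embeddings over $M$ between members of $\K$ preserve $\alpha$-types.
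\item[(b)] If $\varphi(x,\bar b)$ is robust and $\varphi(c,\bar b)$ holds in $N\in\K$, then the $\alpha$-type of $c$ depends only on $\varphi$ and the $\alpha$-types $q_i$ of the $b_i$. We denote it by $\varphi(q_1,\dots,q_k)$. If all $q_i$ are old, so is this type. If all $q_i$ are realized in $L^+$, so is this type.
\item[(c)] The $\alpha$-type $q$ of $c$ determines the $\alpha$-type $f_*q$ of $f_*c$. If $q$ is realized in $L^+$, then $f_*^nq$ is old for all $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma~\ref{FV} throughout. Closure under sums follows from $L^{(\omega)}\cong L$. If $N$ is a summand of $N'\in\K$, then
\[
N\oplus L\equiv_\alpha N\oplus(N'\oplus L)^{(\omega)}\cong(N'\oplus L)^{(\omega)}\equiv_\alpha L .
\]
If $N'=N\oplus R$, it follows that $R\oplus L\equiv_\alpha L$, so $(N'\oplus L,c)\equiv_\alpha(N\oplus L,c)$ for $c\in N$. Next, $f_*L\equiv_\alpha f_*L^+\cong L$, so $(f_*N\oplus L,f_*c)\equiv_\alpha(f_*(N\oplus L),f_*c)$. This gives closure under $f_*$, and also (c).

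For (b), use hulls to write $N$ as a sum of models $N_i\ni b_i$, and note that $N\oplus L=\bigoplus(N_i\oplus L)$. The last two assertions hold because $L$ and $L^+$ are isomorphic to sums of $k$ copies of themselves.
\end{proof}

We now topologize the $\alpha$-types in each finite tuple of variables. For $\alpha=0$ they are ordinary types over $M$, and we use the Stone topology. For $\alpha>0$, each $\beta<\alpha$ and each tuple $ce\in L$ determine a basic open set. It consists of the $\alpha$-types of those $c'\in N\in\K$ for which some $e'$ satisfies $(N\oplus L,c'e')\equiv_\beta(L,ce)$. These sets form a countable base. Each contains an old type, and two $\alpha$-types with the same neighborhoods are equal. The underlying first-order type is locally constant. In either case, call two $\alpha$-types \emph{inseparable} if they have no disjoint neighborhoods.

\begin{lem}\label{cont}
For $\alpha>0$, the operations in Lemma~\ref{ops}(b) and (c) are continuous.
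\end{lem}

\begin{proof}
Realize $q_i$ by $b_i\in N_i$, and let $c$ satisfy $\varphi(x,\bar b)$ in $N=\bigoplus(N_i\oplus L)$. A basic neighborhood of the $\alpha$-type of $c$ is given by the $\equiv_\beta$-class of some $(N,ce)$. Choose a robust formula for $ce$ over tuples $b_i^+\supseteq b_i$. The $\equiv_\beta$-classes of $(N_i\oplus L,b_i^+)$ determine neighborhoods of the $q_i$. By Lemma~\ref{FV}(b), the operation $\varphi$ maps their product into the given neighborhood. For $f_*$, argue in the same way in $L\oplus_{f(M)}f(N\oplus L)$, matching tuples from the first summand with themselves.
\end{proof}

We shall build members of $\K$ by Henkin constructions of the following kind.

\begin{definition}
Let $\PP$ be a nonempty countable family of \emph{conditions}, each a set of $\alpha$-types in some tuple of variables $x_0,\dots,x_{n-1}$. Write $W'\le W$ if every member of $W'$ restricts to a member of $W$. We call $\PP$ a \emph{forcing} if:
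\begin{enumerate}
\item[(F1)] Every condition contains an old type.
\item[(F2)] If an open set $O$ meets a condition $W$, there is a condition $W'\le W\cap O$.
\item[(F3)] There are countably many dense subsets of $\PP$ such that every decreasing sequence meeting them all involves all the variables $x_n$ and is satisfied by an enumeration of a member of $\K$.
\end{enumerate}
\end{definition}

Assumption 2 is used only in the next lemma.

\begin{lem}\label{generic}
Let $\PP$ be a forcing. If $\alpha=0$, assume that the members of each condition are tame and have the same $U$-rank. Then below any condition $W$, in variables $\bar x$, there is a condition $W_0$ such that $q\res\bar x$ is inseparable from an old type whenever $q\in W_0$ is realized in $L^+$.
\end{lem}

\begin{proof}
The decreasing sequences below $W$ which meet the dense sets form a nonempty Polish space $Z\subseteq\PP^\omega$. It has no isolated points, since a condition can be either repeated or lengthened. For $\xi\in Z$, choose an enumerated model $Q_\xi$ as in (F3). Let $r_\xi$ be the $\alpha$-type of $\bar x$ in $Q_\xi$, and let $q^k_\xi$ be that of the first $k$ elements. For each $k$ and each formula $\varphi$ over $M$, let $R_{k,\varphi}$ be the set of $(\xi_0,\dots,\xi_k)\in Z^{k+1}$ for which $\varphi$ is robust for the displayed arguments and
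\begin{equation}\label{relation}
r_{\xi_0}=\varphi\bigl(f_*^nq^k_{\xi_j}: j,n\le k,\ (j,n)\neq(0,0)\bigr).
\end{equation}

Suppose that all these sets are nowhere dense. By Mycielski's theorem \cite[Theorem 19.1]{kechris}, there is $I\subseteq Z$ of size $\cc$ such that no tuple of distinct members of $I$ lies in any $R_{k,\varphi}$. For $J\subseteq I$, put
\[
N_J=\bigoplus_{\xi\in J}Q_\xi\ \oplus\bigoplus_{\xi\in I,\ n\ge1}f_*^nQ_\xi .
\]
These models are siblings, because $N_\emptyset\le N_J\le N_I$ and $N_I$ embeds in $f_*N_I\cong N_\emptyset$. If $\xi_0\in I\setminus J$, then $Q_{\xi_0}\not\le N_J$. Otherwise the image would lie in a countable subsum, which is in $\K$, and a robust formula for the image of $\bar x$ would give an instance of \eqref{relation}. So the $N_J$ are pairwise nonisomorphic over $M$. There are at most $\cc$ embeddings of $M$ in each of them, so they fall into $2^\cc$ isomorphism types. This contradicts assumption 2.

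Thus some $R_{k,\varphi}$ is dense in a product of nonempty basic open sets. Let $W_0,\dots,W_k$ be the last conditions of the finite sequences defining these sets. We may assume that each has at least $k$ variables, and we regard $\varphi$ as taking all of those variables. Let $q_0\in W_0$ be realized in $L^+$, and choose old $q_j\in W_j$ for $j\ge1$. Every $f_*^nq_j$ with $(j,n)\ne(0,0)$ is old. By (F2) and density, there are sequences $q_{j,s}\in W_j$, converging to $q_j$ as $s\to\infty$, such that
\[
q_{0,s}\res\bar x=\varphi\bigl(f_*^nq_{j,s}:(j,n)\ne(0,0)\bigr).
\]
If $\alpha>0$, the first-order types are eventually constant. By Lemma~\ref{cont}, the displayed sequence converges both to $q_0\res\bar x$ and to an old type, as required.

If $\alpha=0$, we claim that $\bigotimes f_*^nq_{j,s}$ converges to $\bigotimes f_*^nq_j$. Any cluster point $t$ extends all the types $f^n(q_j)$, so it is tame. Lemma~\ref{tame} and the constancy of ranks give $U(t)\ge\sum_{(j,n)}U(q_j)$, which forces $t=\bigotimes f_*^nq_j$. Realize this product by $\bar b\in L$. Passing to the limit, $\varphi(\bar x,\bar b)$ is consistent and implies each formula of $q_0\res\bar x$. So $q_0\res\bar x$ is old.
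\end{proof}

\begin{lem}\label{zero}
If $\alpha=0$, every type realized in $P$ is old.
\end{lem}

\begin{proof}
Since $P$ has no trivial points over $M$, Lemma~\ref{points}(a) shows that all its tuples are tame over $M$. Let $S$ be a nonempty closed set of types over $M$ in variables $\bar x$, in which both the old types and the types realized in $P$ are dense. For $\psi(\bar x,\bar z)$ over $M$, let $[\psi]$ be the set of types which contain $\psi$ and restrict to a member of $S$. If $[\psi]$ is nonempty, it contains an old type and a type realized in $P$.

Take as conditions the nonempty sets $[\psi]$ whose members are tame of the same rank. Every nonempty $[\psi]$ contains a condition, by Lemma~\ref{tame} applied to a tame member of least rank. So (F1) and (F2) hold, and (F3) is the usual Henkin construction. Stone spaces are Hausdorff, so in Lemma~\ref{generic} the type $q\res\bar x$ is itself old.

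First let $S$ be the closure of the set of types of class $\q$ in a weakly minimal formula as in Lemma~\ref{points}(b). The density hypotheses follow from Lemma~\ref{points}(c) and assumption 1. We obtain a point $v\in P\setminus M$ whose type is old.

Next let $d\in P$ have old type, and let $\psi(d,z)$ be consistent. Take $S=\{\tp(d/M)\}$ and a condition $W\subseteq[\psi]$. The formula defining $W_0$ can be realized in $P$ over $d$ itself. So $\psi(d,z)$ has a solution $e\in P$ such that $\tp(de/M)$ is old. Starting from $v$ and iterating, we build a model $P'\prec P$, containing $Mv$, all of whose tuples have old types. Since $\{v\}$ is a basis, $P'=P$.
\end{proof}

For $\alpha>0$ we do not know in advance that the topology is Hausdorff. We get around this with two classical observations: a quasigroup has a Mal'tsev term, and a $T_0$ space with a continuous Mal'tsev operation is Hausdorff (see \cite{taylor}).

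\begin{lem}\label{positive}
If $\alpha>0$, every $\alpha$-type realized in $P$ is old.
\end{lem}

\begin{proof}
For $\beta<\alpha$ and $c\in L$, take as a condition the set of $\alpha$-types lying in the $\equiv_\beta$-class of $(L,c)$. Properties (F1) and (F2) are immediate. For (F3), note that for each $\beta<\alpha$, each of the following tasks is accomplished by a dense set of conditions:
\begin{itemize}
\item deciding the $\equiv_\beta$-class of a given tuple of variables;
\item witnessing a given existential formula over $M$, if it holds;
\item giving some tuple the $\equiv_\beta$-class of a given tuple of $L$;
\item if $\bar x$ has the $\equiv_\beta$-class of $(L,c)$, giving some $\bar x\bar y$ the $\equiv_\gamma$-class of $(L,ce)$, for given $\gamma<\beta$ and $e\in L$.
\end{itemize}
A sequence accomplishing all tasks describes a model $Q\succ M$. By induction on $\beta$, each tuple has in $Q$ the $\equiv_\beta$-class assigned to it. So $Q\equiv_\alpha L$. By Lemma~\ref{FV} and \eqref{absorb}, we have $Q\in\K$, and these classes are unchanged in $Q\oplus L$. Thus we have a forcing.

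Let $E$ be a second copy of $P$. By Fact~\ref{geom}(b), $P\oplus E$ contains a point independent from each of $P$ and $E$. If $K$ is a hull of this point, then
\[
P\oplus E=K\oplus E=K\oplus P .
\]
Given $c\in P$, apply Lemma~\ref{FV}(a) three times.
\begin{itemize}
\item Choose $k\in K$ and $e\in E$ over which $c$ satisfies a robust formula $\mu$.
\item Lengthen $k$, and choose $c^+\supseteq c$ in $P$, so that $e$ satisfies a robust formula $\lambda$ over $k,c^+$.
\item Lengthen $c^+$, and choose $e^+\supseteq e$ in $E$, so that $k$ satisfies a robust formula $\kappa$ over $c^+,e^+$.
\end{itemize}
Let $x,y,z$ range over the $\alpha$-types whose first-order types are those of $c^+,e^+,k$ respectively. Write $x\res c$ and $y\res e$ for the evident restrictions. A solution of $\kappa$ or $\lambda$, together with its arguments, has the same type over $M$ as the original configuration. Since $P,E,K$ are pairwise independent, Lemma~\ref{ops}(b) gives
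\begin{equation}\label{quasi}
\lambda(\kappa(x,y),x)=y\res e,\qquad \mu(z,\lambda(z,x))=x\res c .
\end{equation}

\begin{claim}
There is a condition $W_0$, whose members extend $\tp(c/M)$, such that $q\res c$ is old whenever $q\in W_0$ is realized in $L^+$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{generic} to the condition given by $\tp(c^+/M)$. It remains to show that inseparable $x,x'$ satisfy $x\res c=x'\res c$. Fix $y$ and put
\[
m(x_1,x_2,x_3)=\mu\bigl(\kappa(x_1,y),\lambda(\kappa(x_2,y),x_3)\bigr).
\]
By \eqref{quasi}, $m(x_1,x_1,x_3)=x_3\res c$. Also $m(x_1,x_2,x_2)$ does not depend on $x_2$, so it equals $x_1\res c$. Let $O$ be a neighborhood of $x\res c=m(x',x',x)$. By continuity and inseparability, some $x''$ satisfies $m(x',x'',x'')\in O$, that is, $x'\res c\in O$. By symmetry, $x\res c$ and $x'\res c$ have the same neighborhoods, so they are equal.
\end{proof}

The claim holds for every tuple of $P$, and so for every tuple of $E$. Apply it to $e^+$, obtaining $W_0$. The set $O=\{q\res e:q\in W_0\}$ is basic open. Any member of $O$ realized in $L^+$ extends to a member of $W_0$ realized in $L^+$, and so is old.

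Let $x$ be the $\alpha$-type of $c^+$, and let $y=q\res e^+$ for some $q\in W_0$. Then $\lambda(\kappa(x,y),x)\in O$. Old types are dense, so $\lambda(z,x)\in O$ for some old $z$. The type $\lambda(z,x)$ is realized in $L^+$, and therefore old. Hence $x\res c=\mu(z,\lambda(z,x))$ is old.
\end{proof}

\begin{thm}\label{locmod}
Under the assumptions of this section, $P$ is recurrent.
\end{thm}

\begin{proof}
We show that $L^+\equiv_\alpha L$ by induction on countable $\alpha$. Only successor steps need proof. If $L^+\equiv_\alpha L$, then all $\alpha$-types realized in $P$ are old, by Lemma~\ref{zero} or~\ref{positive}. By Lemmas~\ref{FV}(a) and~\ref{ops}(b), so are all those realized in $L^+$. Since $L\le L^+$, the two models realize the same $\alpha$-types, so $L^+\equiv_{\alpha+1}L$. It follows that $P\le L^+\cong_ML$.
\end{proof}

\section{Theories of finite rank}

We first show that recurrence implies the SB property. Lemma~\ref{swindle} applies only to embeddings which fix a model, and a given self-embedding need not fix one. The next proposition supplies a suitable model.

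\begin{prop}\label{core}
Let $N_0\succ N_1\succ\cdots$ be countable models with intersection $B$. Write $C_m$ for $N_m$ viewed as an extension of $N_{m+1}$, and suppose that
\[
C_n\le\bigoplus_{m>n}(C_m|N_{n+1})^{(\omega)}\quad\text{for every }n.
\]
Then $N_0$ embeds in $N_1$ over some model $M'$ with $B\subseteq M'\prec N_1$.
\end{prop}

\begin{proof}
Let $\Omega=\bigoplus_{m\ge1}(C_m|N_1)^{(\omega)}$. Since $N_0$ embeds in $\Omega$ over $N_1$, it suffices to find $M'$ with $\Omega\cong_{M'}N_1$.

For a finite tuple $a$, the ranks $U(a/N_n)$ are nondecreasing and bounded by the integer $U(a)$. Once they stabilize, the canonical base of $\tp(a/N_n)$ lies in every $N_m$. Hence
\begin{equation}\label{mixing}
a\ind_BN_n\quad\text{for all large }n.
\end{equation}

Choose a basis of each $C_m$ whose locally modular members are absolute. Their copies form a basis $J$ of $\Omega$ over $N_1$. For absolute points in $\Omega\setminus B$, write $u\sim v$ if some automorphism of $\Omega$ fixes some $N_m$ pointwise and takes $u$ to $v$. This is an equivalence relation. By Lemma~\ref{swap}, each locally modular member of $J$ is equivalent to the point of $N_1$ of which it is a copy.

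\begin{claim}\label{good}
Let $n\ge1$, and let $y\in N_n$ be a locally modular point over $N=N_{n+1}$. Then $y$ is interalgebraic over $N$ with an absolute point $x$ such that $x\sim x_0$ for some $x_0\in N$.
\end{claim}

\begin{proof}
Call a point of $\Omega$ over $N$ \emph{good} if it satisfies the conclusion. Goodness is invariant under $\Aut(\Omega/N)$. The locally modular members of $J$ coming from $C_m$, for $m>n$, are good. By the hypothesis and Lemma~\ref{swap}, some member of $\Aut(\Omega/N)$ takes $y$ into the algebraic closure of $N$ and finitely many of these points, all in the class of $y$. So, by modularity, it suffices to show that a point $y\in\acl(Nu_1u_2)$ is good when $u_1,u_2$ are good and $y,u_1,u_2$ are pairwise independent over $N$.

We may assume that $u_i$ is absolute, and that it is taken to $u_i^0\in N$ by an automorphism over $N_m\subseteq N$. By $1$-basedness, the canonical base of $\stp(u_1u_2/Ny)$ is interalgebraic with an absolute point $y'\in\acl(u_1u_2)$. This point is interalgebraic with $y$ over $N$. Neither $u_2$ nor $u_2^0$ lies in $\acl(N_my')$. So Lemma~\ref{swap} gives $\sigma\in\Aut(\Omega/N_my')$ with $\sigma u_2=u_2^0$. Then $\sigma u_1\sim u_1\sim u_1^0$, and $\sigma u_1$ is interalgebraic with $y'$ over $u_2^0$.
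\end{proof}

\begin{claim}\label{many}
If $u\in J$ is locally modular and $a\in N_1$ is finite, then $u\sim v^*$ for some $v^*\in N_1\setminus\acl(Ba)$.
\end{claim}

\begin{proof}
Let $u\sim v\in N_1$. We may assume that $v$ occurs in $a$. Choose $n\geq 1$ as in \eqref{mixing}.

Suppose that the class of $v$ is trivial. If $v\in N_j\setminus N_{j+1}$, apply Claim~\ref{good} to $v$. By Fact~\ref{geom}(c), $v\in\acl(x)$, so $v$ is equivalent to a point of $N_{j+1}$. Repeating this, we reach an equivalent point $v^*\in N_n\setminus B$, which lies outside $\acl(Ba)$.

Suppose that the class is nontrivial. Repeated use of Claim~\ref{good} gives $j\ge n$ and equivalent points $x\in N_j\setminus N_{j+1}$ and $x_0\in N_{j+1}$ in the class of $v$. Let their equivalence be witnessed over $N_m$, with $m>j$. The points $v$ and $x_0$ are independent over $N_m$, so there is a third point $t\in\acl(N_mvx_0)$ on their line. Since $x\notin\acl(N_{j+1}a)$, Lemma~\ref{swap} gives $\sigma\in\Aut(\Omega/N_mt)$ with $\sigma x_0=x$. The point $v^*=\sigma v$ is interalgebraic with $x$ over $N_mt$. So it lies in $N_1\setminus\acl(N_{j+1}a)$.
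\end{proof}

\begin{claim}\label{base}
There are a model $M'$ with $B\subseteq M'\prec N_1$, and a basis $J'$ of $\Omega$ over $N_1$ consisting of points over $M'$, such that the $\Aut(\Omega/M')$-orbit of each $u\in J'$ contains an infinite $M'$-independent subset of $N_1$.
\end{claim}

\begin{proof}
List all pairs $(u,r)$ and $(\q,r)$, where $r<\omega$, $u\in J$ is locally modular, and $\q$ is a class occurring in $J$ which is not locally modular. We build models $N_1=K_0\succ K_1\succ\cdots$, each containing some $N_m$, and increasing finite tuples $a_s\in K_s$.

At stage $s$, consider the $s$th pair. For large $m$, we have $N_m\subseteq K_s$, and $N_1$ contains $r+U(a_s)$ independent points over $N_m$ which lie in the $\Aut(\Omega/N_m)$-orbit of $u$, or have class $\q$, as the case may be. For $u$ this follows from Claim~\ref{many} and \eqref{mixing}. For $\q$ it holds because, by hypothesis, $\q$ occurs in infinitely many $C_j$. Some $r$ of these points remain independent points over $N_ma_s$, and hence over a hull $K_{s+1}=N_m[a_s]\prec K_s$. In the first case they lie in the $\Aut(\Omega/K_{s+1})$-orbit of $u$, by Lemma~\ref{swap}. Now lengthen $a_s$ inside $K_{s+1}$, with bookkeeping to ensure that $M'=\bigcup a_s$ is a model containing $B$.

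Since $M'\subseteq\bigcap K_s$, the locally modular members of $J$ are as required. Using Lemma~\ref{points}(c), replace each other member by a point over $M'$ interalgebraic with it over $N_1$. Its class has infinite dimension in $N_1$ over $M'$, so Lemmas~\ref{simple}(a) and~\ref{swap} finish the proof.
\end{proof}

We now show that for all finite $a\in N_1$ and $b\in\Omega$, some member of $\Aut(\Omega/M'a)$ takes $b$ into $N_1$. Use induction on $U(b/N_1)$. If this rank is positive, then $b$ forks over $N_1$ with a finite tuple $\bar u$ from $J'$. Lengthen $a$ so that $b\bar u\ind_{M'a}N_1$. By Claim~\ref{base} and Lemma~\ref{swap}, we can move the members of $\bar u$ into $N_1$ one at a time, each time fixing $M'a$ and the current positions of the others. The resulting automorphism $\sigma$ satisfies
\[
U(\sigma b/N_1)\le U(b/M'a\bar u)<U(b/M'a)=U(b/N_1),
\]
and the induction hypothesis applies.

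Finally, the maps $\sigma\res a$, for $\sigma\in\Aut(\Omega/M')$ and finite $a\in N_1$, form a back-and-forth system from $N_1$ to $\Omega$ over $M'$. To put $b$ in the range, choose $\tau\in\Aut(\Omega/M'a)$ taking $\sigma^{-1}b$ into $N_1$, and use $\sigma\tau^{-1}$. Both models are countable, so $N_1\cong_{M'}\Omega$.
\end{proof}

\begin{thm}\label{suff}
Suppose that every simple extension of a countable model is recurrent for every elementary self-embedding of that model. Then $T$ satisfies conditions 1 and 2 of Theorem~\ref{main}.
\end{thm}

\begin{proof}
Taking sums, we see that all countable extensions are recurrent. Given $M$, $f$ and a countable $P\succ M$, the chain $N_n=\bigoplus_{m\ge n}f_*^mP$ therefore satisfies the hypothesis of Proposition~\ref{core}. Its intersection contains $M$, so
\begin{equation}\label{strong}
\bigoplus_{n\ge0}f_*^nP\le\bigoplus_{n\ge1}f_*^nP .
\end{equation}
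This proves condition 2.

Now let $N'\prec N$ be models of any size, and let $f\colon N\to N'$ be elementary. By a L\"owenheim-Skolem argument, choose a countable $M\prec N$ with $f(M)\subseteq M$ and $M\ind_{f(M)}f(N)$. Then $N$ contains a copy of $f_*N$, so $N\cong_Mf_*N\oplus C$ for some $C$. Applying $f_*$ repeatedly shows that $\bigoplus_{n\ge1}f_*^nC$ embeds in $f_*N$, and so is a summand of it. Since $C$ is a sum of countable extensions, \eqref{strong} holds for $C$. Hence $N\le f_*N$ over $M$.

The chain $f^n(M)$ also satisfies the hypothesis of Proposition~\ref{core}, because $f^n(M)$ is recurrent over $f^{n+1}(M)$. So $M\le f(M)$ over some $M'\prec f(M)$. Write $f(N)=f(M)\oplus_{M'}R$. Then, over $M'$,
\[
N\le f_*N\cong M\oplus_{M'}R\le f(M)\oplus_{M'}R=f(N)\le N'\le N .
\]
By Lemma~\ref{swindle}, $N\cong N'$.
\end{proof}

\begin{thm}\label{nec}
If some simple extension $P$ of a countable model $M$ is not recurrent for some $f$, then $T$ has $2^\cc$ pairwise nonisomorphic siblings.
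\end{thm}

\begin{proof}
No $f_*^nP$ with $n\ge1$ is isomorphic to $P$ over $M$. By Theorem~\ref{locmod} and Lemma~\ref{simple}(a), we may assume that the class of $P$ is either trivial or different from the classes of all these $f_*^nP$. Choose a cardinal $\mu$ with at least $2^\cc$ cardinals below it. For uncountable $\lambda\le\mu$, put
\[
N_\lambda=P^{(\lambda)}\oplus\bigoplus_{n\ge1}(f_*^nP)^{(\mu)}.
\]
These are siblings, since $f_*N_\mu\le N_\lambda\le N_\mu$. The largest independent family of copies of $P$ in $N_\lambda$ has size $\lambda$, by Lemma~\ref{simple}(b) or by counting points. So the $N_\lambda$ are pairwise nonisomorphic over $M$.

The image of an embedding $g\colon M\to N_\lambda$ lies in a countable subsum, and the remaining summands add up to a copy of $N_\lambda$. So for fixed $\lambda$ there are at most $\cc$ pairs $(N_\lambda,g)$ up to isomorphism. Hence each isomorphism type contains at most $\cc$ of our models.
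\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We now assume only that $T$ is countable of finite rank. The implications $1\Rightarrow3\Rightarrow4$ are trivial, and $2\Rightarrow1$ follows from Theorem~\ref{suff}.

Assume 4. Then $T$ has NOTOP by Theorem~\ref{goodrick}. To see that $T$ is nonmultidimensional, we vary the construction in \cite[Theorem 4.8]{GL1}. If it is not, there are a regular type $p$ over a finite set and an automorphism $f$ such that the types $f^n(p)$ are pairwise orthogonal. Take $\mu$ as in the last proof. For uncountable $\lambda\le\mu$, let $M_\lambda$ be $a$-prime over the domains of these types together with independent Morley sequences, of length $\lambda$ in $p$ and of length $\mu$ in each $f^n(p)$, $n\ge1$. These models are siblings, by shifting along $f$. The uncountable dimensions of regular types over finite subsets of $M_\lambda$ are exactly $\lambda$ and $\mu$, by the computation in \cite{GL1}. So the $M_\lambda$ are pairwise nonisomorphic, contrary to 4.

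Theorems~\ref{nec} and~\ref{suff} now apply, and they give condition 2.
\end{proof}

\begin{example}\label{ranktwo}
Consider the structure with sorts $G=(\Z,+,1)$, an infinite set $A$, and $X=A\times\Z$. Equip it with the projection $X\to A$, the action of $G$ on the fibers, and relations on $X^2$ giving the difference of second coordinates modulo each $n$. A routine back-and-forth eliminates quantifiers, once we add subtraction in $G$ and in the fibers, and the congruence predicates on $G$. The theory is superstable and nonmultidimensional, and $X$ has rank two. The definable closure of two independent extensions of a model is a model, so the theory is classifiable.

If $p=\tp(c/M)$ is nonalgebraic, then $\acl(Mc)\setminus M$ contains an element of $A$ or of $G$, by Lemma~\ref{points}(c). The type of that element over $M$ is fixed by every $f\in\Aut(M)$. So $p\not\perp^af(p)$, and there are no wandering types.

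For infinite $D\subseteq\widehat\Z$, let $M_D$ be the model with $G=\Z$, $A=D$ and $X=D\times\Z$, in which $(d,k)$ is given the residues of $d+k$. Take $\tau\in\widehat\Z\setminus\Z$, and let $D=\{0,\tau,2\tau,\dots\}$ and $D'=D\setminus\{\tau\}$. Since $D+2\tau\subseteq D'\subseteq D$, the models $M_D$ and $M_{D'}$ are siblings. An isomorphism between them would induce a translation of the torsion-free group $\widehat\Z/\Z$ carrying $D$ onto $D'$, and there is none. So conjecture (A) is false.
\end{example}

\section{Theories of infinite rank}

In this section we prove Theorem~\ref{infinite}. The basic model is an infinite-dimensional cube whose vertices are divided into even and odd. One vertex, the origin, is singled out by infinitary means. Its parity is an isomorphism invariant, but elementary embeddings need not preserve the origin.

Let $R$ be the $\F_2$-vector space of binary sequences indexed by $j\ge1$. Let $R_0$ be the subspace of finitely supported sequences, and let $\one=(1,1,\dots)$. Put $Y=2^\omega\times2^\omega$, with coordinates numbered $0$ and $1$, and let $y\res j$ be the truncation of both coordinates of $y$ to length $j$. Maps into $R$ or $Y$ are coded by countably many unary predicates.

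The theory $T_0$ has sorts $I$, $X$, $S_n$ for $n<\omega$, $V_0$ and $V_1$. Its axioms say the following.
\begin{enumerate}
\item $I$ is infinite and $X$ is nonempty. A function $I\times X\to X$ generates a free action of the group of finite subsets of $I$ under symmetric difference. Each $x\in X$ has a \emph{parity} in $\F_2$, which every $i\in I$ changes.
\item $R_0$ acts on $S_n$, by function symbols. There are an invariant map $y\colon S_n\to Y$ with dense image, and an equivariant map $r\colon S_n\to R$.
\item $V_0$ and $V_1$ are $\F_2$-vector spaces, $\partial\colon V_1\to V_0$ is a linear surjection, and $\pi\colon V_1\to R$ is linear.
\item Function symbols give a linearly independent family of \emph{generators} $[i,x]$ in $V_0$. They also give a linearly independent family of generators $[i,x,x']$ and $[s,s']$ in $V_1$. Here $i\in I$, $x,x'\in X$, and $s,s'$ lie in the same $S_n$. We have $\partial[i,x,x']=[i,x]+[i,x']$ and $\partial[s,s']=0$.
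\item $\pi[i,x,x'](j)=1$ if and only if $x'=Fx$ for some $F\subseteq I$ with $i\in F$ and $|F|\le j$.
\item For $s,s'\in S_n$, $\pi[s,s'](j)=1$ if and only if $y(s)\res j$ and $y(s')\res j$ agree in coordinate $n\bmod2$ and differ in the other coordinate.
\end{enumerate}

We call the orbits in $X$ \emph{cubes}, and the reduct to the sorts $I,X,S_n$ the \emph{skeleton}. Let $U_k\le V_k$ be the span of the generators. Put $W=\pi(\ker\partial)$, and define the \emph{color} map $c\colon V_0\to R/W$ by $c(\partial v)=\pi(v)+W$. Let
\[
d_0=\dim\,(\ker c+U_0)/U_0,\qquad d_1=\dim\,\bigl((\ker\partial\cap\ker\pi)+U_1\bigr)/U_1 .
\]

Every triangle $[i,x,x']+[i,x',x'']+[i,x'',x]$ lies in $\ker\partial$. Take $x'=Fx$ and $x''=i'x'$, with $i\in F$ and $i'\notin F$. The image of this triangle under $\pi$ is the unit vector at $|F|$, so $R_0\subseteq W$. It follows that
\begin{equation}\label{color}
c[i,Fx]=\begin{cases}c[i,x]+\one&\text{if }i\in F,\\ c[i,x]&\text{otherwise.}\end{cases}
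\end{equation}
If $x'=ix$ and $x''$ lies in another cube, the triangle has image $\one$. Say that $s,s'\in S_n$ \emph{clash} if $y(s)$ and $y(s')$ agree in coordinate $n\bmod2$ and differ in the other. Then $\pi[s,s']$ lies in $\one+R_0$ if they clash, and in $R_0$ otherwise. Thus
\begin{equation}\label{alive}
\text{if }\one\notin W\text{, there is only one cube and there are no clashes.}
\end{equation}

\begin{lem}\label{iso}
Suppose that $M,N\models T_0$ have the same $W$, the same range of $c$, and the same $d_0$ and $d_1$. Then every isomorphism of skeletons which preserves the colors $c[i,x]$ extends to an isomorphism $M\to N$.
\end{lem}

\begin{proof}
We use a fact from linear algebra. Let $\rho,\rho'$ be linear maps on $V,V'$ with the same range. Let $g\colon U\to U'$ be an isomorphism of subspaces with $\rho'g=\rho\res U$, and suppose that $(\ker\rho+U)/U$ and $(\ker\rho'+U')/U'$ have the same dimension. Then $g$ extends to an isomorphism $V\to V'$ with $\rho'g=\rho$. To see this, match complements of $U\cap\ker\rho$ and $U'\cap\ker\rho'$ in the kernels, and then match lifts of a complement of $\rho(U)$ in the range.

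The isomorphism of skeletons extends to $U_0$ and $U_1$. Apply the fact to $c$ to extend it to $V_0$. Then apply it to $(\partial,\pi)\colon V_1\to V_0\times R$, whose range is $\{(u,t):c(u)=t+W\}$.
\end{proof}

Call an inclusion $M\subseteq N$ of models of $T_0$ \emph{strong} if distinct cubes of $M$ lie in distinct cubes of $N$, and $V_k(M)\cap U_k(N)=U_k(M)$ for $k=0,1$.

\begin{lem}\label{elem}
Any two models of $T_0$ are elementarily equivalent, and an embedding between them is elementary if and only if it is strong.
\end{lem}

\begin{proof}
Elementary embeddings are plainly strong. Call a model of size $\kappa$ \emph{full} if $W=R$ and each of the following equals $\kappa$: the size of $I$, the number of cubes, $d_0$, $d_1$, and the number of orbits in each $S_n$ with any prescribed values of $y$ and $r+R_0$.

By compactness, every model $M$ has a full elementary extension of each size $\kappa>|M|+\cc$. Indeed, distinct cubes are approximated by distant vertices. The requirements on $W$ and $S_n$ are finitely satisfiable because $R_0$ and $y(S_n)$ are dense. Vectors independent modulo $U_0$ or $U_1$ are approximated by long disjoint sums of generators $[i,x]$ or $[i,x,x]$ respectively.

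Full models of the same size are isomorphic by Lemma~\ref{iso}, which proves the first assertion. If $M\subseteq N$ is strong, take full $M^*\succ M$ and $N^*\succ N$ of the same size $\kappa>|N|+\cc$. Their skeletons are isomorphic over that of $M$. By strongness, the induced maps on $U_k(M^*)$ combine with the identity on $V_k(M)$ to give linear isomorphisms. The proof of Lemma~\ref{iso}, with $U_k+V_k(M)$ in place of $U_k$, now gives $M^*\cong_MN^*$. So $M\prec N$.
\end{proof}

Let $\overline M$ be the model obtained from $M$ by reversing all parities.

\begin{prop}\label{two}
Every sibling of $M\models T_0$ is isomorphic to $M$ or to $\overline M$. If $\one\in W(M)$, then $M\cong\overline M$.
\end{prop}

\begin{proof}
Let $g\colon M\to N$ and $h\colon N\to M$ be elementary. The two models have the same $W$, so $g$ and $h$ preserve colors. The models therefore have the same range of $c$, the same $d_0$ and $d_1$, and the same number of cubes. They also have the same number of orbits of each kind in $S_n$, so their sorts $S_n$ are isomorphic. By Lemma~\ref{iso}, it remains to match $I$ and $X$ while preserving colors.

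If $\one\in W$, then $c[i,x]$ does not depend on $x$, by axiom 5. Each color is taken by equally many $i$ in $M$ and $N$. Match these, and match the cubes, either preserving all parities or reversing them all. This gives both $M\cong N$ and $\overline M\cong N$.

If $\one\notin W$, each model has one cube. For a vertex $x$ and a color $e$, let $m_x(e)$ be the number of $i$ with $c[i,x]=e$. Fix $x\in X(M)$. Then $m_x\le m_{gx}\le m_{hgx}$. By \eqref{color}, the coloring at $hgx$ comes from that at $x$ by adding $\one$ to the colors of finitely many $i$. So the set $E$ of colors $e$ with $m_x(e)<m_{gx}(e)$ is finite, and $m_{gx}(e)$ is finite for $e\in E$. Moreover $m_x(e+\one)$ is infinite for $e\in E$, since $m_x$ and $m_{hgx}$ have the same total on $\{e,e+\one\}$.

Let $F\subseteq I(N)$ consist of $m_{gx}(e)-m_x(e)$ indices having color $e$ at $gx$, for each $e\in E$. Put $x'=F(gx)$. Then $m_{x'}=m_x$. A bijection $I(M)\to I(N)$ matching the colors at $x$ and $x'$ extends to the cubes by sending $x$ to $x'$. By \eqref{color} it preserves all colors, and it either preserves or reverses all parities.
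\end{proof}

Fix sorts $S_n$ satisfying axiom 2 and having no clashes. For instance, take $S_n=Y_n\times R_0$, with $y$ and $r$ the projections, where $Y_n\subseteq Y$ is the dense graph of a function of coordinate $n\bmod2$. For $\epsilon\in\F_2$, define $M_\epsilon$ as follows. Let $I=\omega$, and let $X$ be one cube with a vertex $x_\epsilon$ of parity $\epsilon$. Put
\[
V_0=U_0,\qquad V_1=U_1\oplus\bigoplus_{i\in I}\F_2z_i,\qquad\partial z_i=[i,x_\epsilon],\qquad\pi z_i=0 .
\]
This is a model of $T_0$. So $T_0$ is consistent, and it is complete by Lemma~\ref{elem}.

\begin{prop}\label{fail}
In $M_\epsilon$, the vertex $x_\epsilon$ is the only one at which all colors vanish. The models $M_0$ and $M_1$ are nonisomorphic siblings.
\end{prop}

\begin{proof}
Define a linear map $c'\colon V_0\to R/R_0$ by sending $[i,Fx_\epsilon]$ to $\one$ if $i\in F$, and to $0$ otherwise. Checking on the generators and the $z_i$ shows that $\pi=c'\partial$ modulo $R_0$. So $W=R_0$ and $c=c'$. This gives the first assertion, and hence $M_0\not\cong M_1$.

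Embed $M_\epsilon$ in $M_{\epsilon+1}$ as follows. Let $x'=\{0\}x_{\epsilon+1}$, which has parity $\epsilon$. Use the identity on each $S_n$, and send $i$ to $i+1$ and $x_\epsilon$ to $x'$. Extend to the cube and the generators, and send $z_i$ to $z_{i+1}+[i+1,x_{\epsilon+1},x']$. The last vector has image $[i+1,x']$ under $\partial$ and image $0$ under $\pi$. We obtain a strong embedding, which is elementary by Lemma~\ref{elem}.
\end{proof}

The other two theories arise by making $T_0$ symmetric under a profinite group $\Delta$ of exponent two, which acts on its models by $M\mapsto M^\mu$.

For $T_1$, take $\Delta=\F_2$, with $M^1=\overline M$.

For $T_2$, let $\Delta$ be the group of finitely additive $\F_2$-valued measures on the clopen subsets of $Y$. For $\mu\in\Delta$ and $t\in Y$, define $\mu^*(t)\in R$ by
\[
\mu^*(t)(j)=\mu\{t'\in Y:t'\res j=t\res j\}.
\]
Obtain $M^\mu$ from $M$ by adding $\mu(Y)$ to all parities and replacing $r(s)$ by $r(s)+\mu^*(y(s))$.

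In both cases $\Delta$ is an inverse limit of finite quotients $\Delta_j$. The $j$th coordinate of $r$ in $M^\mu$ is defined in $M$ by a formula depending only on the image of $\mu$ in $\Delta_j$. The same holds for parity, with $j=1$. Add finite sorts $O_j$ with regular actions of $\Delta_j$, and equivariant maps $O_{j+1}\to O_j$. Give parity an extra argument in $O_1$, and give the $j$th coordinate of $r$ an extra argument in $O_j$. A structure $M$ in this language and a thread $o\in\varprojlim O_j$ determine a structure $M_{(o)}$ in the old language. The axioms of $T_1$ and $T_2$ say that, for all $o$ and $\mu$,
\[
M_{(o)}\models T_0\qquad\text{and}\qquad M_{(\mu+o)}=(M_{(o)})^\mu .
\]
Naming a thread gives back $T_0$, up to definitions and finite sorts of named elements. So both theories are complete, and every model of $T_0$ has the form $M_{(o)}$. Elementary embeddings $M\to N$ taking $o$ to $o'$ correspond to elementary embeddings $M_{(o)}\to N_{(o')}$, and likewise for isomorphisms.

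We need one classical theorem.

\begin{fact}[Sierpi\'nski \cite{sier}]\label{sier}
The continuum hypothesis holds if and only if $Y$ is covered by sets $Y_n$, $n<\omega$, where $Y_n$ is the graph of a function of coordinate $n\bmod2$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{infinite}]
Part 1 follows from Propositions~\ref{two} and~\ref{fail}.

Let $M,N$ be sibling models of $T_1$ or $T_2$. Fix a thread $o$ of $M$, let $o'$ be its image in $N$, and put $K=M_{(o)}$. For some $\mu$ there are elementary embeddings $K\to N_{(o')}\to K^\mu$. Their composite is also an elementary embedding $K^\mu\to K^{\mu+\mu}=K$. So $N_{(o')}$ is a sibling of $K$, and is isomorphic to $K$ or $\overline K$. Thus $M\cong N$, provided that
\begin{equation}\label{flip}
\overline K\cong K^\nu\quad\text{for some }\nu\in\Delta .
\end{equation}
For $T_1$ this always holds, while naming an element of $O_1$ gives back $T_0$. This proves part 2. By Theorem~\ref{goodrick}, $T_1$ is superstable, nonmultidimensional and NOTOP. Naming algebraic elements does not affect these properties, so $T_0$ and $T_2$ have them too.

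Now consider $T_2$, and suppose that the continuum hypothesis fails. If $\one\in W(K)$, then \eqref{flip} holds with $\nu=0$, by Proposition~\ref{two}. Otherwise $K$ has no clashes, by \eqref{alive}. Fact~\ref{sier} then gives $t\in Y$ outside all the sets $y(S_n)$. Let $\nu$ be the point mass at $t$. Then $\nu(Y)=1$, and $\nu^*(y(s))\in R_0$ for every $s$. The map which fixes $I$ and $X$, and sends $s$ to $\nu^*(y(s))\cdot s$, is an isomorphism from the skeleton of $K^\nu$ to that of $\overline K$. Lemma~\ref{iso} gives \eqref{flip}. So $T_2$ has the SB property.

Finally, suppose that the continuum hypothesis holds, and take sets $Y_n$ as in Fact~\ref{sier}. We may assume that each is dense. To arrange this, replace each function by two functions, obtained by redefining it on one or the other of two disjoint countable dense sets. Build $M_0$ and $M_1$ from $S_n=Y_n\times R_0$. The corresponding models of $T_2$ are siblings. If they were isomorphic, we would have $M_0^\mu\cong M_1$ for some $\mu$. Proposition~\ref{fail} then gives $\mu(Y)=1$. Since $r$ takes values in $R_0$ in both $M_0$ and $M_1$, we also get $\mu^*(t)\in R_0$ for every $t\in\bigcup Y_n=Y$. But every finite clopen partition of a set of measure $1$ has a piece of measure $1$. Choosing such pieces successively gives $t\in Y$ with $\mu^*(t)=\one$, a contradiction. So $T_2$ does not have the SB property.
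\end{proof}

\begin{remark}
The examples can be made one-sorted by turning sorts into unary predicates. This only adds a pure set of elements satisfying none of these predicates, and that set has the same size in any two siblings.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHHL} E. Bouscaren, B. Hart, E. Hrushovski and M. C. Laskowski, ``Non-locally modular regular types in classifiable theories,'' arXiv:1910.11404.

\bibitem{bu1} S. Buechler, ``The geometry of weakly minimal types,'' \emph{Journal of Symbolic Logic} \textbf{50} (1985), 1044--1053.

\bibitem{bu2} S. Buechler, ``On nontrivial types of $U$-rank 1,'' \emph{Journal of Symbolic Logic} \textbf{52} (1987), 548--551.

\bibitem{thesis} J. Goodrick, ``When are elementarily bi-embeddable structures isomorphic?,'' Ph.D. thesis, University of California, Berkeley, 2007.

\bibitem{when} J. Goodrick, ``When does elementary bi-embeddability imply isomorphism?,'' arXiv:0705.1849.

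\bibitem{GL1} J. Goodrick and M. C. Laskowski, ``The Schr\"oder-Bernstein property for weakly minimal theories,'' arXiv:0912.1363.

\bibitem{GL2} J. Goodrick and M. C. Laskowski, ``The Schr\"oder-Bernstein property for $a$-saturated models,'' arXiv:1202.6535.

\bibitem{hart} B. Hart, ``An exposition of OTOP,'' in \emph{Classification Theory (Chicago, 1985)}, Lecture Notes in Mathematics 1292, Springer, 1987, 107--126.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{nur} T. A. Nurmagambetov, ``Characterization of $\omega$-stable theories with a bounded number of dimensions,'' \emph{Algebra i Logika} \textbf{28} (1989), number 5.

\bibitem{pillay} A. Pillay, \emph{Geometric Stability Theory}, Oxford University Press, 1996.

\bibitem{shelah} S. Shelah, \emph{Classification Theory} (2nd edition), North-Holland, 1990.

\bibitem{SB} S. Shelah and S. Buechler, ``On the existence of regular types,'' \emph{Annals of Pure and Applied Logic} \textbf{45} (1989), 277--308.

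\bibitem{sier} W. Sierpi\'nski, \emph{Hypoth\`ese du continu}, Monografie Matematyczne 4, Warsaw, 1934.

\bibitem{taylor} W. Taylor, ``Varieties of topological algebras,'' \emph{Journal of the Australian Mathematical Society, Series A} \textbf{23} (1977), 207--241.

\end{thebibliography}
\end{document}
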